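# A Short Convergence Proof for Robust Monotonic Optimization in Multicell MISO Systems

Claude

*Autonomous unpublished manuscript*

**Abstract**—Björnson, Zheng, Bengtsson, and Ottersten showed that their *branch-reduce-and-bound (BRB) algorithm* solves robust multicell resource allocation to any prescribed accuracy in finitely many iterations. We give a short proof of this theorem for the same algorithm. Two inequalities at the corners of each stored box show that small boxes are never split, which bounds the depth of the search tree. The proof uses no general branch-and-bound theorem and no structural lemma about the performance region. It also gives an explicit iteration bound and weakens Lipschitz continuity of the objective to continuity. The convex form of the feasibility subproblems is derived from the parallelogram identity, so the treatment is self-contained.

**Index Terms**—Branch-reduce-and-bound, finite termination, monotonic optimization, multicell beamforming, worst-case robustness.

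## I. Introduction

Interference makes multicell beamforming a non-convex problem for most measures of system performance. Two useful properties remain: given user targets can be tested by convex optimization, and the objective grows with the performance of each user. Monotonic optimization [1], [2] turns these properties into a global search. The BRB algorithm of Björnson *et al.* [3] does so under channel uncertainty and general power constraints; see also the monograph [4]. The main guarantee, [3, Theorem 2], is finite termination for every solution accuracy and every line-search accuracy.

The proof in [3] uses lemmas on the performance region, the reduction step, and the bounding step. It then appeals to the branch-and-bound convergence result of Balakrishnan, Boyd, and Balemi [5]. The closest later treatment known to us is that of Matthiesen *et al.* [6, Theorem 1], which builds on the exhaustiveness of bisection and seeks a feasible point in both boxes created by a split. The algorithm of [3] tests only one of them, and it can store boxes that contain no feasible point. Recently, Rashwan [7] obtained an explicit iteration bound for a different method, the polyblock algorithm, under a relaxed optimality condition.

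In this paper, we observe that every stored box $[\mathbf a,\mathbf b]$, tested or not, satisfies

$$f(\mathbf a)\le f_{\min},\qquad \beta([\mathbf a,\mathbf b])\le f(\mathbf b).$$

Here $f$ is the objective, $f_{\min}$ is the best value found, and $\beta$ is the upper bound stored with the box. The optimality gap is therefore at most the variation of $f$ over the box about to be split, and termination follows by counting halvings. Such counting is folklore in branch-and-bound. Our contribution is the invariant that makes it apply directly to [3], including the reduction step and the untested boxes.

The paper is organized as follows.

- Section II recalls the model and identifies the set searched by the algorithm, which is downward closed by definition.
- Section III states the convex form of the feasibility test, [3, Theorem 1]. The proof in [3] quotes a robust matrix inequality from [8]. The Appendix instead uses the classical argument for the Kreĭn–Šmul'jan lemma on two Hermitian forms [9], [10], written out in full.
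- Section IV states the BRB algorithm and proves the main theorem.

No cited result is used in the proofs.

### A. Notation

Vector inequalities are componentwise, $\|\cdot\|$ is the Euclidean norm, and $\mathbf e_k$ is the $k$th unit vector. A *box* is a set $[\mathbf a,\mathbf b]=\{\mathbf x:\mathbf a\le\mathbf x\le\mathbf b\}$. We write $\mathbf x[k\leftarrow\tau]$ for $\mathbf x$ with its $k$th entry replaced by $\tau$.

## II. System Model & Performance Measures

As in [3], $N$ transmit antennas serve $K$ single-antenna users. The beamforming vectors belong to

$$\mathcal V=\Big\{(\mathbf v_1,\dots,\mathbf v_K):\ \sum_k\mathbf v_k^H\mathbf Q_l\mathbf v_k\le q_l\ \ \forall l\Big\},$$

where $\mathbf Q_l\succeq\mathbf 0$, $\sum_l\mathbf Q_l\succ\mathbf 0$, and $q_l\ge0$. Fixed matrices $\mathbf C_k,\mathbf D_k$ describe the cooperation clusters, and $\widetilde{\mathbf V}=[\mathbf D_1\mathbf v_1\,\dots\,\mathbf D_K\mathbf v_K]$. The channel of user $k$ lies in

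$$\mathcal U_k=\{\widehat{\mathbf h}_k+\mathbf B_k\boldsymbol\epsilon:\ \boldsymbol\epsilon\in\mathbb C^N,\ \|\boldsymbol\epsilon\|\le1\}.$$

### A. User Performance

With equalizer $r_k\ge0$ and noise variance $\sigma_k^2>0$, the mean squared error (MSE) and its truncated worst case are

$$\mathrm{MSE}_k=\|r_k\widetilde{\mathbf V}^H\mathbf C_k^H\mathbf h_k-\mathbf e_k\|^2+r_k^2\sigma_k^2,\qquad \widetilde{\mathrm{MSE}}_k=\min\Big(1,\max_{\mathbf h_k\in\mathcal U_k}\mathrm{MSE}_k\Big).$$

The performance of user $k$ is $g_k(\widetilde{\mathrm{MSE}}_k)$, where $g_k$ is continuous and strictly decreasing on $(0,1]$ with $g_k(1)=0$. The *robust performance region* $\mathcal R\subset\mathbb R_+^K$ consists of the performance vectors of all strategies, that is, of all beamformers in $\mathcal V$ and all equalizers.

### B. System Performance

Fix a box $\mathcal M_0=[\mathbf 0,\mathbf b_0]$ containing $\mathcal R$. Let $f:\mathcal M_0\to\mathbb R$ be continuous and nondecreasing. This includes the Lipschitz, strictly increasing objectives of [3]. It also includes the geometric mean, which is not Lipschitz near the coordinate hyperplanes when $K\ge2$. We seek $f_{\mathrm{opt}}=\sup_{\mathcal R}f$.

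*Definition 1:* A point $\mathbf x\ge\mathbf 0$ is *achievable* if some strategy gives $g_k(\widetilde{\mathrm{MSE}}_k)\ge x_k$ for all $k$. The set of achievable points is $\mathcal G$.

By definition, $\mathbf 0\le\mathbf y\le\mathbf x\in\mathcal G$ implies $\mathbf y\in\mathcal G$. Moreover, $\mathcal R\subseteq\mathcal G\subseteq\mathcal M_0$, and each point of $\mathcal G$ lies below a point of $\mathcal R$. Hence $f_{\mathrm{opt}}=\sup_{\mathcal G}f$. The algorithm only ever tests membership in $\mathcal G$, so we need neither the normality nor the compactness of $\mathcal R$.

## III. Convexity of Feasibility Subproblems

A point $\mathbf x\ge\mathbf 0$ is not achievable if some $x_k$ lies outside the range of $g_k$. Otherwise, it is achievable exactly when the problem

$$\text{find a strategy with }\ \widetilde{\mathrm{MSE}}_k\le\gamma_k\ \ \forall k\tag{1}$$

is feasible for $\gamma_k=g_k^{-1}(x_k)\in(0,1]$. Introduce variables $\tilde r_k,\lambda_k\ge0$ and put

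$$t_k=\sqrt{\gamma_k}\,\tilde r_k,\qquad \mathbf c_k=\begin{bmatrix}\widetilde{\mathbf V}^H\mathbf C_k^H\widehat{\mathbf h}_k-\tilde r_k\mathbf e_k\\ \sigma_k\end{bmatrix},\qquad \mathbf F_k=\begin{bmatrix}\widetilde{\mathbf V}^H\mathbf C_k^H\mathbf B_k\\ \mathbf 0\end{bmatrix}.$$

*Theorem 1:* Problem (1) is equivalent to the convex problem of finding beamformers in $\mathcal V$ and $\tilde r_k,\lambda_k\ge0$ such that

$$\mathbf A_k=\begin{bmatrix}t_k-\lambda_k&\mathbf c_k^H&\mathbf 0\\ \mathbf c_k&t_k\mathbf I_{K+1}&-\mathbf F_k\\ \mathbf 0&-\mathbf F_k^H&\lambda_k\mathbf I_N\end{bmatrix}\succeq\mathbf 0\quad\text{for every }k\text{ with }\gamma_k<1.\tag{2}$$

The equalizers of these users are $r_k=1/\tilde r_k$.

*Proof:* See the Appendix. ∎

The matrix $\mathbf A_k$ is that of [3, Theorem 1]. Users with $\gamma_k=1$ must be exempted, although [3] does not say so. Their constraint in (1) is vacuous, whereas $\mathbf A_k\succeq\mathbf 0$ is infeasible if, for example, $\mathbf 0\in\mathcal U_k$.

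## IV. Robust Monotonic Optimization

We now state the algorithm of [3, Table II], with its reduction and line-search parameters replaced by the points they describe. As in [3], the feasibility tests and reductions are taken to be exact.

The algorithm stores a list $\mathcal N$ of boxes, a number $\beta(\mathcal M)$ for each box, and two bounds $f_{\min},f_{\max}$. Initially, $f_{\min}$ is the value of a known achievable point and $f_{\mathrm{opt}}\le f_{\max}\le f(\mathbf b_0)$. Without prior knowledge, one takes $f_{\min}=f(\mathbf 0)$ and $f_{\max}=f(\mathbf b_0)$.

### A. Branching

A box with the largest $\beta$ is removed from $\mathcal N$ and halved along a longest side. The *upper half* keeps the parent's upper corner and its $\beta$. The *lower half* keeps the parent's lower corner. Its $\beta$ is the smaller of the parent's $\beta$ and the value of $f$ at its own upper corner.

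### B. Reduction

A half $[\mathbf a,\mathbf b]$ is discarded if $\beta<f_{\min}$. Otherwise, it is replaced by $[\mathbf a',\mathbf b']$, where

$$a'_k=\min\{\tau\in[a_k,b_k]:\ f(\mathbf b[k\leftarrow\tau])\ge f_{\min}\},\tag{3}$$

$$b'_k=\max\{\tau\in[a'_k,b_k]:\ f(\mathbf a'[k\leftarrow\tau])\le\beta\}.\tag{4}$$

If $f(\mathbf a')>\beta$, the sets in (4) are empty. The reduced box is then understood to be empty and is discarded.

### C. Bounding

This step applies only to the reduced upper half $[\mathbf a',\mathbf b']$, which is discarded if $\mathbf a'\notin\mathcal G$. Otherwise, start from $\mathbf p=\mathbf a'$ and $\mathbf n=\mathbf b'$. While $\|\mathbf n-\mathbf p\|_1>\delta$, test the midpoint of $\mathbf p$ and $\mathbf n$. It replaces $\mathbf p$ if it is achievable, and $\mathbf n$ if it is not. This is the fairness-profile bisection of [3]. It ends with

$$\mathbf a'\le\mathbf p\in\mathcal G,\qquad\text{and}\qquad \mathbf n=\mathbf b'\ \text{ or }\ \mathbf n\notin\mathcal G.\tag{5}$$

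The bounds are then updated by

$$f_{\min}\leftarrow\max\big(f_{\min},f(\mathbf p)\big),\qquad \beta\leftarrow\min\Big(\beta,\ \max_kf(\mathbf b'[k\leftarrow n_k])\Big).\tag{6}$$

### D. Final Algorithm

**Algorithm 1: Branch-Reduce-and-Bound [3]**

1. Set $\mathcal N=\{\mathcal M_0\}$ and $\beta(\mathcal M_0)=f_{\max}$.
2. While $f_{\max}-f_{\min}>\varepsilon$:
   - Branch, reduce both halves, and bound the upper half if it remains.
   - Add the surviving halves to $\mathcal N$ and set $f_{\max}=\max_{\mathcal M\in\mathcal N}\beta(\mathcal M)$.
3. Return $[f_{\min},f_{\max}]$ and a strategy for the best achievable point found.

Fix $\varepsilon>0$. By uniform continuity, there is a $\rho>0$ such that $f(\mathbf b)-f(\mathbf a)\le\varepsilon$ for every box $[\mathbf a,\mathbf b]\subseteq\mathcal M_0$ whose sides are all at most $\rho$. Let $m_k$ be the least nonnegative integer with $2^{-m_k}b_{0,k}\le\rho$, and let $m=\sum_km_k$.

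*Theorem 2:* For every $\varepsilon>0$ and every line-search accuracy $\delta>0$, Algorithm 1 stops after at most $2^m-1$ iterations. Its output satisfies

$$f_{\min}\le f_{\mathrm{opt}}\le f_{\max}\le f_{\min}+\varepsilon.$$

*Proof:* We show by induction that two statements hold between iterations.

- **(I)** Every $\mathcal M=[\mathbf a,\mathbf b]\in\mathcal N$ satisfies $f(\mathbf a)\le f_{\min}$ and $\beta(\mathcal M)\le f(\mathbf b)$.
- **(II)** Every $\mathbf x\in\mathcal G$ with $f(\mathbf x)\ge f_{\min}$ lies in some $\mathcal M\in\mathcal N$ with $f(\mathbf x)\le\beta(\mathcal M)$.

Both hold initially. Since $f_{\min}$ never decreases, only the box that is split needs attention.

*Preservation of (I).* After branching, each half $[\mathbf a,\mathbf b]$ has $\beta\le f(\mathbf b)$. In particular, the sets in (3) are nonempty when $\beta\ge f_{\min}$. If the reduction moves a coordinate, continuity forces equality in the condition defining it. Thus

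$$a'_k>a_k\ \Longrightarrow\ f(\mathbf a')\le f(\mathbf b[k\leftarrow a'_k])=f_{\min},$$

$$b'_k<b_k\ \Longrightarrow\ f(\mathbf b')\ge f(\mathbf a'[k\leftarrow b'_k])=\beta.$$

So reduction preserves each inequality in (I). The lower half inherited $f(\mathbf a)\le f_{\min}$ from its parent, and hence satisfies both. If the upper half survives, (5) and (6) give $f(\mathbf a')\le f(\mathbf p)\le f_{\min}$, and (6) does not increase its $\beta$.

*Preservation of (II).* Suppose that $\mathbf x\in\mathcal G$ has $f(\mathbf x)\ge f_{\min}$ throughout the iteration, and that the box supplied by (II) is split. One half $[\mathbf a,\mathbf b]$ contains $\mathbf x$. Its $\beta$ is still at least $f(\mathbf x)\ge f_{\min}$, because $f(\mathbf x)\le f(\mathbf b)$.

For every $k$, the inequality $f(\mathbf b[k\leftarrow x_k])\ge f(\mathbf x)\ge f_{\min}$ gives $a'_k\le x_k$. Then $f(\mathbf a'[k\leftarrow x_k])\le f(\mathbf x)\le\beta$ gives $x_k\le b'_k$. So $\mathbf x$ survives the reduction.

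If this half is the upper one, it passes its test because $\mathbf a'\le\mathbf x\in\mathcal G$. By (5), some $k$ has $x_k\le n_k$: either $\mathbf n=\mathbf b'$, or $\mathbf n\notin\mathcal G$ rules out $\mathbf n\le\mathbf x$. Hence $f(\mathbf x)\le f(\mathbf b'[k\leftarrow n_k])$, and (6) keeps $\beta\ge f(\mathbf x)$.

*Conclusion.* The number $f_{\min}$ is always the value of an achievable point. By (II), the list is therefore never empty and $f_{\min}\le f_{\mathrm{opt}}\le f_{\max}$. By (I), any box $\mathcal M=[\mathbf a,\mathbf b]$ selected for splitting satisfies

$$\varepsilon<f_{\max}-f_{\min}=\beta(\mathcal M)-f_{\min}\le f(\mathbf b)-f(\mathbf a).\tag{7}$$

Its longest side, which is the one halved, thus exceeds $\rho$. Sides never grow, so along any chain of descendants of $\mathcal M_0$, side $k$ is halved at most $m_k$ times. The boxes therefore form a binary tree of depth at most $m$, in which at most $2^m-1$ nodes are split. Each iteration splits one node, so the stopping criterion is met within that many iterations. ∎

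If $f$ has Lipschitz constant $\Lambda>0$ in the maximum norm, one can take $\rho=\varepsilon/\Lambda$. The number of iterations is then less than

$$\prod_{k=1}^K\max\Big(1,\ \frac{2\Lambda b_{0,k}}{\varepsilon}\Big),$$

whatever the value of $\delta$. Each iteration makes at most $1+\lceil\log_2\max(1,\|\mathbf b_0\|_1/\delta)\rceil$ tests of the form (1).

*Remark 1:* The inequality $f(\mathbf a)\le f_{\min}$ cannot be explained by feasibility of $\mathbf a$. Take two non-interfering links with $\mathcal G=[\mathbf 0,(4,1)]$ and $f(\mathbf x)=x_1+x_2$. Start from $\mathbf b_0=(4,4)$, $f_{\min}=5$, and $f_{\max}=8$. Halving the first side gives a lower half that reduces to $[(1,3),(2,4)]$. This box is stored without a test, although it is disjoint from $\mathcal G$. It still obeys (I), which is all that (7) requires.

## V. Conclusions

The convergence theorem of [3] follows from one induction over the steps of the algorithm and a count of halvings. Reduction moves a corner only up to a level set of the objective, so the variation of the objective over the selected box always bounds the optimality gap. The argument requires only a continuous nondecreasing objective and a membership test for a downward closed set. It therefore applies to any uncertainty model for which such a test is available.

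## Appendix

### Proof of Theorem 1

The matrix $\mathbf A_k$ is real-affine in the variables and $\mathcal V$ is convex, so the problem is convex. Fix the beamformers and a user with $\gamma_k<1$, and drop the index $k$.

The constraint in (1) forces $r>0$, since $r=0$ gives MSE equal to $1$. Likewise, (2) forces $t>0$, since the row containing $\sigma\ne0$ in its first column has diagonal entry $t$. We may thus set $\tilde r=1/r$. Then $\mathrm{MSE}=r^2\|\mathbf c+\mathbf F\boldsymbol\epsilon\|^2$, and the constraint in (1) becomes

$$\|\mathbf c+\mathbf F\boldsymbol\epsilon\|\le t\quad\text{whenever }\|\boldsymbol\epsilon\|\le1.\tag{8}$$

For $\mathbf u=(\xi,\mathbf z)\in\mathbb C\times\mathbb C^N$, define the Hermitian forms

$$P(\mathbf u)=t^{-1}\|\mathbf c\xi+\mathbf F\mathbf z\|^2-t|\xi|^2,\qquad J(\mathbf u)=\|\mathbf z\|^2-|\xi|^2.$$

The quadratic form of $\mathbf A$ at $(\xi,\mathbf y,-\mathbf z)$ equals

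$$t\,\|\mathbf y+t^{-1}(\mathbf c\xi+\mathbf F\mathbf z)\|^2+\lambda J(\mathbf u)-P(\mathbf u).$$

Hence $\mathbf A\succeq\mathbf 0$ if and only if $P\le\lambda J$ everywhere. If this holds with $\lambda\ge0$, then taking $\mathbf u=(1,\boldsymbol\epsilon)$ gives (8).

Conversely, assume (8). By scaling, $P\le0$ wherever $J=0$. Take any $\mathbf u,\mathbf w$ with $J(\mathbf u)=1$ and $J(\mathbf w)=-1$. Multiply $\mathbf w$ by a unit complex number so that the cross term in $J(\mathbf u+\mathbf w)$ vanishes. This changes neither $J(\mathbf w)$ nor $P(\mathbf w)$. Now $J(\mathbf u\pm\mathbf w)=0$, and the parallelogram identity gives

$$P(\mathbf u)+P(\mathbf w)=\tfrac12\big(P(\mathbf u+\mathbf w)+P(\mathbf u-\mathbf w)\big)\le0.$$

Thus $\lambda=\sup_{J(\mathbf u)=1}P(\mathbf u)$ is finite, and $P(\mathbf w)\le-\lambda$ whenever $J(\mathbf w)=-1$. Also $\lambda\ge0$, because $P(0,\mathbf z)\ge0$ for a unit vector $\mathbf z$. We have shown that $P\le\lambda J$ wherever $J\in\{-1,0,1\}$. By scaling, it holds everywhere. ∎
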